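# Minimization for Conjunctive Regular Path Queries Is 2ExpSpace-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjunctive regular path query (CRPQ) is a graph pattern whose edges, called atoms, carry regular languages. The minimization problem asks whether a given CRPQ is equivalent to one with at most $k$ atoms.

This problem was known to be ExpSpace-hard and to lie in 2ExpSpace. We prove that it is 2ExpSpace-complete, already for Boolean queries with twelve variables over a fixed alphabet. It remains 2ExpSpace-complete when variables are counted instead of atoms; for that version the best upper bound was 4ExpSpace. We also show that saving two atoms can force an automaton with doubly exponentially many states.

The hardness comes from disjunction. A CRPQ can express a disjunction through the length of a path, at the price of two extra atoms. A query without these atoms has to merge the two disjuncts.

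## 1. Introduction

Conjunctive regular path queries, or CRPQs, are the navigational core of query languages for graph databases. A CRPQ is a conjunction of atoms $x\xrightarrow{L}y$, each asking for a path whose label belongs to the regular language $L$. Containment of CRPQs is ExpSpace-complete [1, 7].

Every atom costs a join, so one would like to use as few atoms as possible. Figueira, Morvan and Romero [6] proved that this *minimization problem* is in 2ExpSpace and is ExpSpace-hard. They name the gap as the most prominent problem left open by their work. This paper closes it.

Our starting point is an idea of Facchini, Hirai, Marx and Sherkhonov [5, Section 4.1], who simulate negation in positive tree patterns. They store a truth value in a distance: a label sits either directly below a marker or further down. Unwanted models are caught by extra disjuncts, which are then absorbed by a pattern that slides along a chain, as in Miklau and Suciu [8]. These steps preserve the answer to a containment question. We develop versions that preserve *equivalence* and allow an exact count of atoms.

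### Main results

We show that minimization of CRPQs is 2ExpSpace-complete. By the space hierarchy theorem, it is therefore strictly harder than containment.

We obtain the same complexity for minimizing the number of variables, where we also lower the 4ExpSpace upper bound of [6, Section 7] by two exponentials. Even deciding whether a query with twelve variables can be written with eleven is 2ExpSpace-complete.

Finally, we give queries of size polynomial in $n$ such that every equivalent query with the least number of atoms contains an automaton with at least $2^{2^n}-2$ states. So the doubly exponential automata of [6, Lemma 4.2] cannot be avoided.

### Organization

The rest of this section compares minimization across query languages, gives an example and discusses earlier work. Section 2 fixes the definitions. Section 3 shows two ways in which a CRPQ expresses a disjunction. Section 4 proves the lower and upper bounds, and Section 5 lists open questions. Two routine constructions are in the appendix.

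### Comparing minimization for CRPQs and other queries

- **Redundancy.** A relational conjunctive query is minimized by deleting atoms [3]. This fails for tree patterns [4] and for CRPQs [6].
- **Size.** Minimizing a conjunctive query or a tree pattern shortens its description. For a CRPQ the description may grow doubly exponentially (Theorem 4.9).
- **Complexity.** For conjunctive queries, containment and minimization are both NP-complete [3]. For tree patterns they are coNP-complete [8] and $\Sigma_2^p$-complete [4], respectively. For CRPQs they are an exponential apart.
- **Unions.** Equivalence to a *union* of CRPQs with at most $k$ atoms each is only ExpSpace-complete [6]. Each of our hard instances is equivalent to a union of two such queries.

### Motivation

A smaller query may need a language that does not occur in the original.

**Example 1.1.** In a transport network, let $a,c,b,h$ stand for train, coach, ferry and flight. Consider the following query with output variable $x$:
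$$x\xrightarrow{a+c}y'\ \wedge\ x\xrightarrow{h+a}y'\ \wedge\ y'\xrightarrow{\varepsilon+b}y\ \wedge\ x\xrightarrow{h}y .$$
No atom can be deleted. Yet the query is equivalent to
$$x\xrightarrow{a+c+ab}y\ \wedge\ x\xrightarrow{h}y .$$
Indeed, if there is a flight to $y'$, then $y'$ can serve as $y$. Otherwise $y'$ is reached by train and left by ferry. The converse is immediate.

Here the new language is easy to find. In our reduction it has to compare numbers with exponentially many bits.

### 1.1. Related Work

The closest work is [6]. Besides its upper bound, we use two of its ideas. Our Lemma 4.1 is a variant of its Theorem 3.7, which bounds the number of atoms from below by counting segments of a minimal model. The profiles in Section 4.3 are essentially the word types in its Lemma 4.2.

Czerwiński, Martens, Niewerth and Parys [4] showed that tree patterns can sometimes be minimized only by merging parts, and derived their lower bound from this.

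Comparing addresses bit by bit with parallel atoms is due to Calvanese, De Giacomo, Lenzerini and Vardi [1]. The same authors proved that the existence of an exact rewriting of a regular expression using views is 2ExpSpace-complete [2]. Our encoding of tilings follows that proof in using a universal choice to compare long counters. In the rewriting problem, that choice is supplied by the views. In minimization nothing about the smaller query is prescribed, so the choice has to be forced on it.

## 2. Preliminaries

### 2.1. Graph databases

A *database* over a finite alphabet $\Sigma$ is a finite directed graph with edges labelled by letters of $\Sigma$. The *label* of a path is the word it spells.

A node is *external* unless it has exactly one incoming and exactly one outgoing edge. A *segment* of an acyclic database is a nonempty path whose ends are external and whose inner nodes are not. The segments partition the edges.

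### 2.2. Queries and expansions

A *CRPQ* is a conjunction of atoms $x\xrightarrow{L}y$ with a tuple of output variables. Each language $L$ is given by a nondeterministic finite automaton (NFA). The variables of the query are those in its atoms and its output tuple. The query is *Boolean* if the tuple is empty, and *binary* if it has length two. We write $[L]$ for the binary query $x\xrightarrow{L}y$.

A *match* in a database assigns a node to each variable. To each atom it assigns a path between the corresponding nodes, with label in the atom's language. The database then *satisfies* the query at the image of the output tuple. Containment $\subseteq$, equivalence $\equiv$ and union $\vee$ have their usual meaning.

An *expansion* of a CRPQ is obtained by choosing a word from the language of each atom and replacing the atom by a fresh path with that label. We call this path an *atom path*. Choosing $\varepsilon$ identifies the two ends. The expansions of a union are those of its disjuncts.

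Nodes that come from variables are *variable nodes*. All other nodes of an expansion have exactly one incoming and one outgoing edge. Hence a path between variable nodes is a concatenation of whole atom paths.

A match is the same thing as a homomorphism from an expansion. This gives the following standard fact, in which an expansion is evaluated at its own output tuple.

**Fact 2.1** ([1, 7]). *We have $\alpha\subseteq\beta$ if and only if every expansion of $\alpha$ satisfies $\beta$.*

### 2.3. Minimization

The *minimization problem* asks, given an alphabet, a CRPQ $\gamma$ and a number $k$, whether $\gamma$ is equivalent to a CRPQ with at most $k$ atoms. The *variable-minimization problem* asks the same with at most $k$ variables. Neither problem restricts the size of the automata in the new query.

**Fact 2.2** ([6, Theorem 4.1]). *The minimization problem is in 2ExpSpace.*

## 3. Expressivity

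Fix letters $b,d,e,g,h$ and a binary CRPQ $\rho$. For a binary CRPQ $\varphi$, the *ladder* $\Lambda(\varphi)$ is the Boolean CRPQ
$$\begin{aligned}
&\rho(p,p')\ \wedge\ p\xrightarrow{h}p'\ \wedge\ p\xrightarrow{d}x\ \wedge{}\\
&\varphi(x,y)\ \wedge\ x\xrightarrow{h}y\ \wedge\ x\xrightarrow{\varepsilon+d}s\ \wedge{}\\
&s\xrightarrow{egg}s'\ \wedge\ s\xrightarrow{h}s' ,
\end{aligned}$$
where the other variables of $\rho$ and $\varphi$ are renamed apart. We put $\Lambda(\varphi\vee\psi)=\Lambda(\varphi)\vee\Lambda(\psi)$. Clearly $\varphi\subseteq\psi$ implies $\Lambda(\varphi)\subseteq\Lambda(\psi)$.

### 3.1. Disjunction by distance

For a language $K$, define the binary CRPQ
$$\varphi^K(x,y)\;=\;\varphi(x,y')\ \wedge\ x\xrightarrow{h+K}y'\ \wedge\ y'\xrightarrow{\varepsilon+b}y .$$
It has one more variable and two more atoms than $\varphi$. The distance from $y'$ to the end of an $h$-edge, zero or one, selects a disjunct.

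**Proposition 3.1.** *If $[K]\subseteq\varphi$, then $\Lambda(\varphi^K)\equiv\Lambda(\varphi\vee[Kb])$.*

*Proof.* Take a match of $\Lambda(\varphi^K)$. If the path from $y'$ to $y$ is empty, we have a match of $\Lambda(\varphi)$. If the atom labelled $h+K$ is matched by an $h$-edge, move $y$ to the node of $y'$. This also gives a match of $\Lambda(\varphi)$, since outside $\varphi^K$ the variable $y$ occurs only in $x\xrightarrow{h}y$. In the remaining case, a path with label in $Kb$ leads from $x$ to $y$.

Conversely, a match of $\Lambda(\varphi)$ extends by putting $y'=y$. A match of $\Lambda([Kb])$ extends by placing $y'$ just before the final $b$, because $[K]\subseteq\varphi$. ∎

### 3.2. Disjunction by sliding

The disjunct $\rho$ costs no atoms at all.

**Proposition 3.2.** *Let $\varphi$ be a union of binary CRPQs with $[egg]\subseteq\varphi$. Then $\Lambda(\varphi)\equiv\Lambda(\varphi\vee\rho)$.*

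*Proof.* It suffices to show $\Lambda(\rho)\subseteq\Lambda([egg])$. Take a match of $\Lambda(\rho)$. If the path from $x$ to $s$ is empty, move $y$ to the node of $s'$. Otherwise it is a $d$-edge, and we slide down by one rung: send $p,p',x,y,s,s'$ to the old nodes of $x,y,s,s',s,s'$, respectively. In both cases we get a match of $\Lambda([egg])$. ∎

## 4. Minimization

We first reduce a problem about words to both minimization problems. We then prove that this problem is hard, and end with the upper bound for variables.

### 4.1. Minimization Preliminaries

#### Rigid databases

Let $\Gamma$ be a union of Boolean CRPQs. An acyclic database $G$ is *rigid* for $\Gamma$ if it satisfies $\Gamma$ and every homomorphism from an expansion of $\Gamma$ to $G$ is an isomorphism.

**Lemma 4.1.** *Let $G$ be rigid for $\Gamma$, let $\delta\equiv\Gamma$ be a CRPQ, and let $f:\xi\to G$ be a homomorphism from an expansion of $\delta$. Then there is an injective homomorphism $\iota:G\to\xi$ with $f\circ\iota=\mathrm{id}$. It sends external nodes to variable nodes, and segments to pairwise edge-disjoint concatenations of atom paths.*

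*Proof.* Since $\xi$ satisfies $\Gamma$, there is a homomorphism $f'$ from an expansion of $\Gamma$ to $\xi$. By rigidity, $f\circ f'$ is an isomorphism. Put $\iota=f'\circ(f\circ f')^{-1}$. Then $f\circ\iota=\mathrm{id}$, so $\iota$ is injective.

If a node $z$ has two incoming or two outgoing edges, so does $\iota(z)$. If $z$ lacks incoming or outgoing edges, so does $\iota(z)$, because $f$ sends it to $z$. Thus external nodes go to variable nodes. The statement about segments follows from this and injectivity. ∎

In particular, under every match of $\delta$ in $G$, each external node is the image of a variable.

#### The factor problem

**Definition 4.2.** An instance of the *factor problem* consists of disjoint alphabets $\Delta,\Theta$ and NFAs for languages
$$E,F_0\subseteq\Delta^*,\qquad \emptyset\ne U\subseteq\Theta^+,\qquad F_1,\dots,F_n\subseteq\Theta^+\Delta^+\qquad(n\ge2).$$
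Let $R=(F_1\cap\dots\cap F_n)\,F_0$. A word $w\in\Delta^+$ is a *certificate* if $uw\in R$ for all $u\in U$. The instance is *positive* if every word of $\Delta^*\setminus E$ has a certificate as a factor.

#### From factors to queries

Fix an instance, and extend $\Delta\cup\Theta$ by new letters $b,d,e,g,h,r,@$. Put
$$A=U+e\Delta^*,\qquad B=@+g+\Delta^*ggb,\qquad D=\Delta+g,\qquad K=e\Delta^*gg,$$
$$T=eEggb\;+\;U\Delta^+(g+ggb)\;+\;e\Delta^+(@+g).$$
From now on, ladders are built with
$$\rho(p,p')=\bigwedge_{i=1}^n p\xrightarrow{F_i+T+r^i}q\ \ \wedge\ \ q\xrightarrow{F_0@+\varepsilon+r}p' .$$
Note that $[R@]\subseteq\rho$ and $[T]\subseteq\rho$. For a language $X$, let
$$\varphi_X(x,y)=x\xrightarrow{A}m_1\ \wedge\ m_1\xrightarrow{X}m_2\ \wedge\ m_2\xrightarrow{B}y\ \wedge\ m_1\xrightarrow{D}o_1\ \wedge\ m_2\xrightarrow{D}o_2 .$$
Write $\varphi_0$ for $\varphi_{@+g}$. We have $[K]\subseteq\varphi_0$: split the label $evgg$ as $ev\cdot g\cdot g$, and use the two $g$-edges for the atoms labelled $D$. In particular $[egg]\subseteq\varphi_0$.

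The query to be minimized is
$$\gamma=\Lambda(\varphi_0^K).$$
It is computable in polynomial time, and has $n+14$ atoms and $12$ variables. By Proposition 3.1 it is equivalent to
$$\Gamma=\Lambda(\varphi_0)\vee\Lambda([Kb]).$$

**Proposition 4.3.** *If the instance is positive, then $\gamma$ is equivalent to a CRPQ with $n+12$ atoms and $11$ variables.*

*Proof.* The set of certificates is $C=\Delta^+\cap\bigcap_{u\in U}u^{-1}R$. It is regular, since $R$ has finitely many left quotients. Let $X=@+g+C$. The query $\Lambda(\varphi_X)$ has the required size. By Proposition 3.2, it suffices to prove
$$\varphi_X\vee\rho\ \equiv\ \varphi_0\vee[Kb]\vee\rho .$$

($\subseteq$) We have $\varphi_X\subseteq\varphi_0\vee[ACB]$. The language $ACB$ is the union of the following four parts:
$$UC@\subseteq R@,\qquad UC(g+\Delta^*ggb)\subseteq T,$$
$$e\Delta^*C(@+g)\subseteq T,\qquad e\Delta^*C\Delta^*ggb\subseteq Kb .$$
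Hence $[ACB]\subseteq[Kb]\vee\rho$.

($\supseteq$) Clearly $\varphi_0\subseteq\varphi_X$. Consider a path labelled $evggb$ with $v\in\Delta^*$. If $v\in E$, its label is in $T$, so its ends satisfy $\rho$. Otherwise $v=v_1wv_2$ with $w\in C$, and we split the path as $ev_1\cdot w\cdot v_2ggb$. The last two pieces begin with letters of $D$, so its ends satisfy $\varphi_X$. ∎

#### From queries to factors

For the converse we use two families of databases, whose variable nodes we name after the variables.

For $u\in U$, let $M_u$ be the expansion of $\Lambda(\varphi_0)$ in Figure 1. It has $11$ external nodes and $n+12$ segments.

For $v\in\Delta^*\setminus E$, let $N_v$ be obtained from $M_u$ by replacing the five paths of $\varphi_0$ with a single path from $x$ to $y$ labelled $evggb$. It is an expansion of $\Lambda([Kb])$, and its external nodes are $p,q,p',x,y,s,s'$.

```
p ==(r, r^2, ..., r^n)==> q --r--> p'        p --h--> p'
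|
| d
v
x --u--> m1 --@--> m2 --@--> y               x --h--> y
|        | g       | g
| d      v         v
v        o1        o2
s --egg--> s'                                s --h--> s'
```

*Figure 1. The database $M_u$. The double arrow stands for $n$ parallel paths. The three $h$-edges are drawn separately.*

**Lemma 4.4.** *All $M_u$ and all $N_v$ are rigid for $\Gamma$.*

*Proof.* Take a match of a disjunct of $\Gamma$ in one of these databases. We show that it assigns to each atom its own path. The atom $p\xrightarrow{d}x$ is sent to the edge $(p,x)$ or to the edge $(x,s)$.

Suppose it is sent to $(x,s)$. Then $\rho$ holds at $(x,y)$, so some path from $x$ to $y$ has its label in $(F_1+T+r)(F_0@+\varepsilon+r)$. Every word of $F_1+T+r$ has a prefix in $r+e+\Theta^+\Delta$. This excludes the labels $h$ and $u@@$. As $v\notin E$, the only prefix of $evggb$ that can lie in $F_1+T+r$ is $evg$. The remainder $gb$ is not in $F_0@+\varepsilon+r$, so this case is impossible.

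Thus $p$ and $x$ are sent to themselves, and by the $h$-edges so are $p'$ and $y$. No path from $x$ to $y$ is labelled $egg$, so the same holds for $s$ and $s'$. Every path from $p$ to $p'$ is labelled $h$ or a power of $r$, so the $i$-th parallel atom of $\rho$ uses $r^i$. The only node reached from $p$ by both $r$ and $r^2$ is $q$. This fixes all paths of $\rho$.

In $M_u$, no path from $x$ begins with $e$, so the disjunct is $\Lambda(\varphi_0)$. The label $u@@$ has only one factorization in $A(@+g)B$, and the two edges with labels in $D$ are then forced. In $N_v$, we have $evggb\notin A(@+g)B$ because $gb\notin B$. So the disjunct is $\Lambda([Kb])$, and its last path is forced too. ∎

**Lemma 4.5.** *Every CRPQ $\delta\equiv\gamma$ has at least $n+12$ atoms. If it has exactly $n+12$, then it has $11$ variables, and every match in $M_u$ maps its atoms bijectively onto the segments.*

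*Proof.* Apply Lemma 4.1 to a match in $M_u$. Each of the $n+12$ segments needs an atom of its own. If there are no further atoms, then every atom path is the $\iota$-image of one segment. So no atom is expanded by $\varepsilon$, and the variables are exactly the $\iota$-images of the external nodes. ∎

It therefore suffices to study equivalent queries with eleven variables and any number of atoms. The next proposition is the main step. It rests on the fact that an expansion chooses the words for different atoms independently.

**Proposition 4.6.** *Let $\delta\equiv\gamma$ be a CRPQ with at most $11$ variables. Then $\delta$ has two variables that are sent to $m_1$ and $m_2$ by every match in every $M_u$. Let $Y$ be the intersection of the languages of the atoms from the first to the second. Then:*

1. *Every word of $Y\cap(\Delta^*+e\Delta^*)$ is a certificate.*
2. *Every $v\in\Delta^*\setminus E$ has a factor in $Y$.*

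*In particular, the instance is positive.*

*Proof.* **Naming the variables.** Let $u\in U$ and let $f_u$ be a match of $\delta$ in $M_u$. By Lemma 4.1, $f_u$ is a bijection from the variables onto the external nodes. Since $M_u$ is acyclic, an atom from a variable to itself has $\varepsilon$ in its language. Such atoms always hold, and we delete them.

No variable is sent to an inner node of a segment. So, by Lemma 4.1, every segment is the image of a single atom. It follows that $f_u$ preserves and reflects reachability between variables. Now $m_1$ is the only external node from which exactly four other external nodes are reachable, and $m_2$ is the only one from which exactly two are. Hence the variables sent to $m_1$ and $m_2$ depend neither on $u$ nor on $f_u$.

While $u$ and $f_u$ are fixed, we name all variables by their images. The *old word* of an atom is the label of its path under $f_u$.

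**Mixing expansions.** Let $\pi$ be one of the pairs $(x,y)$, $(m_2,y)$, $(m_1,m_2)$. A *$\pi$-atom* is an atom from the first variable of $\pi$ to the second. For each $\pi$-atom, choose a *new word* from its language. We require that no new word contains $@$, and that the new words are either all empty or all nonempty. We claim the following.

- **(a)** If $\pi=(x,y)$, then some new word is $h$.
- **(b)** If $\pi=(m_2,y)$, then some new word belongs to $B$.
- **(c)** If $\pi=(m_1,m_2)$ and all new words equal $w\in\Delta^*+e\Delta^*$, then $uw\in R$.

Let $\xi$ be the expansion of $\delta$ with the new words on the $\pi$-atoms and the old words elsewhere. Only the two variables of $\pi$ can be identified in $\xi$. As $\xi$ satisfies $\Gamma$, we may fix a match of a disjunct. Let $\hat p,\hat p',\hat x,\hat y$ be the nodes it assigns to the ladder variables $p,p',x,y$.

Each of $\hat p,\hat x$ has an outgoing $h$-edge and an outgoing edge with another label. The same holds for $\hat p',\hat y$ with incoming edges. So all four are variable nodes, and the edges
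$$\hat p\xrightarrow{h}\hat p',\qquad \hat p\xrightarrow{d}\hat x,\qquad \hat x\xrightarrow{h}\hat y$$
are whole atom paths. The old word $h$ occurs only at $(p,p')$, $(x,y)$ and $(s,s')$. The old word $d$ occurs only at $(p,x)$ and $(x,s)$.

For (a), suppose that no new word is $h$. Then $\hat p,\hat x\in\{p,s\}$. But every atom path labelled $d$ has $x$ as one of its ends, a contradiction.

Now let $\pi$ be $(m_2,y)$ or $(m_1,m_2)$. A $\pi$-atom with new word $d$ ends at a node where no atom path labelled $h$ starts. So $(\hat p,\hat x)$ is $(p,x)$ or $(x,s)$. In the first case $\hat y=y$, and in the second $\hat p'=y$. Therefore
$$\xi\ \text{ satisfies }\ \varphi_0\vee[Kb]\vee\rho\ \text{ at }(x,y).\tag{4.1}$$
A path from $x$ to $y$ in $\xi$ consists of atom paths between $x,m_1,m_2,y$. Its label is thus $h$, or $u@@$, or one of the following:

- for $\pi=(m_2,y)$, a word $u@\beta$ with $\beta$ a new word;
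- for $\pi=(m_1,m_2)$, a word $uw@$ with $w$ a new word, or $u@@@$ if the new words are empty.

No such label begins with $e$, so $[Kb]$ fails at $(x,y)$.

Also, $\varphi_0$ cannot be matched along a path labelled $u@@$. In such a match, the source of each of the two $@$-edges would have a second outgoing edge, with label in $D$. Both sources would be variable nodes, so the two $@$-edges would be consecutive whole atom paths. But the old word $@$ occurs only at $(m_1,m_2)$ and $(m_2,y)$, and one of these pairs is $\pi$. Hence all atom paths labelled $@$ in $\xi$ share one source and one different target, and no two are consecutive.

For (b), no listed label has a prefix in $r+e+\Theta^+\Delta$, so $\rho$ fails at $(x,y)$. By (4.1), $\varphi_0$ is matched along a path labelled $u@\beta$. This gives $\beta\in B$.

For (c), none of $h$, $uw@$ and $u@@@$ belongs to $A(@+g)B$. By (4.1), $\rho$ holds at $(x,y)$. Let $\alpha_1,\dots,\alpha_n$ and $\beta$ be the labels used by its atoms. Each $\alpha_i\beta$ is a listed label other than $h$. So it begins in $\Theta$ and contains neither $r$ nor $g$. Words of $T$ that begin in $\Theta$ contain $g$. Hence $\alpha_i\in F_i\subseteq\Theta^+\Delta^+$, which forces $\alpha_i\beta=uw@$ and $\beta\in F_0@$. All $\alpha_i$ are therefore equal, and $uw\in R$.

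**Proof of (1).** Apply (c) for every $u\in U$. Since $U\neq\emptyset$ and $R\subseteq\Theta^+\Delta^+$, we also get $w\in\Delta^+$.

**Proof of (2).** Fix one $u$ and $f_u$ to name the variables, and let $f$ be a match of $\delta$ in $N_v$. This database is acyclic and has no $@$-edge. So for each $\pi$, the labels that $f$ gives to the $\pi$-atoms may serve as new words.

By (a), there is an $h$-edge from $f(x)$ to $f(y)$. By (b), a path with a label $\beta\in B$ leads from $f(m_2)$ to $f(y)$. Its last letter is $g$ or $b$, so $f(y)\neq p'$.

Suppose $f(x)=s$. Then $x$ and the seven other variables reachable from it are sent to nodes reachable from $s$. The remaining three variables cannot cover the five external nodes $p,q,p',x,y$. This contradicts Lemma 4.1.

So $f(x)=x$ and $f(y)=y$, and hence $\beta\in\Delta^*ggb$. Thus $f(m_2)$ lies on the path labelled $evggb$, after the $e$ and before the first $g$. As $\delta$ has atoms from $x$ to $m_1$ and from $m_1$ to $m_2$, the node $f(m_1)$ lies on the same path, no later than $f(m_2)$. There is only one path between these two nodes, so its label $w$ is in $Y$. The word $w$ is a factor of $ev$. By (1) it lies in $\Delta^+$, so it is a factor of $v$. ∎

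### 4.2. Lower bounds

**Theorem 4.7.** *There is a fixed alphabet over which the following problems are 2ExpSpace-hard for Boolean CRPQs with twelve variables:*

1. *the minimization problem;*
2. *the variable-minimization problem with $k=11$.*

By Proposition 4.3, Lemma 4.5 and Proposition 4.6, an instance of the factor problem is positive exactly when $\gamma$ can be written with at most $n+12$ atoms. It is also positive exactly when $\gamma$ can be written with at most $11$ variables. It remains to show that the factor problem is hard for fixed $\Delta$ and $\Theta$. We reduce from corridor tiling [9].

A *tiling system* consists of a finite set $\mathit{Til}$ of tiles, relations $H,V\subseteq\mathit{Til}^2$, a tile $\square$, a word $\omega\in\mathit{Til}^*$ and a set of final tiles. For an input $\tau\in\mathit{Til}^n$ with $n\ge2$, let $W=2^{2^n}$. A *tiling* is a finite sequence of rows of $W$ tiles such that:

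- the first row belongs to $\tau\square^*\omega$;
- neighbours in a row are related by $H$, and neighbours in a column by $V$;
- some tile is final.

For a suitable fixed system, the existence of a tiling is 2ExpSpace-hard (Appendix A).

**Encoding.** Let $\Delta$ consist of the tiles, the letters $0,1,\#,\natural$, and four *digits* $\langle i,j\rangle$ with $i,j\in\{0,1\}$. All binary numbers are written with the least significant bit first.

A *block* is a word $a\,c\,\#$, where $a\in\{0,1\}^n$ is its *index* and $c$ is a digit. A *cell* is a tile followed by $2^n$ blocks with indices $0,1,\dots,2^n-1$ in this order. The first components of its digits spell the *number* of the cell, and the second components spell its *next number*. A *row* is a nonempty sequence of cells followed by $\natural$.

A word is *well formed* if it is a nonempty sequence of rows and the following hold:

- In each cell, the next number is the number plus one, modulo $W$.
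- The first cell of each row has number $0$. A cell has number $W-1$ exactly if it is last in its row.
- The tiles of the first row spell a word of $\tau\square^*\omega$, consecutive tiles in a row are related by $H$, and some tile is final.

Let $E$ be the set of words that are not well formed. It has an NFA of polynomial size (Appendix A).

A well-formed word may still contain two kinds of error. A *counter error* is a pair of consecutive cells such that the next number of the first differs from the number of the second. A *vertical error* is a pair of cells in consecutive rows that have the same number and whose tiles violate $V$. Without counter errors, each row is numbered $0,\dots,W-1$. So a tiling exists exactly if some well-formed word has no error.

**Tests.** Let $\Theta=\{\bar0,\bar1\}$ and $U=\Theta^{n+1}$. We write $u\in U$ as $\bar a\bar\sigma$, where $a\in\{0,1\}^n$ is an index and $\sigma$ is a bit.

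For $1\le i\le n$, let $F_i$ consist of the words $\bar a\bar\sigma\alpha$ in which $\alpha$ has one of the three forms below. Here $t,t'$ are tiles, $c,c'$ are digits, $a',a''\in\{0,1\}^n$ and $z,z'\in\Delta^*$.

- **(F1)** $\alpha=t\,z\,a'c$. The word $z$ contains no tile, the first component of $c$ is not $\sigma$, and $a'_i=a_i$.
- **(F2)** $\alpha=t\,z\,t'z'a'c\,\#$. We have $(t,t')\notin V$, the word $z$ contains exactly one $\natural$, the word $z'$ contains no tile, the first component of $c$ is $\sigma$, and $a'_i=a_i$.
- **(F3)** $\alpha=a'c\,z\,a''c'$. The word $z$ contains exactly one tile, the second component of $c$ differs from the first component of $c'$, and $a'_i=a''_i$.

An NFA for $F_i$ counts up to $n+1$ and stores a constant amount of further information, so it has polynomial size. Finally, put
$$F_0=\#\Delta^*+(\Delta\setminus\mathit{Til})^*.$$

**Lemma 4.8.** *Let $v$ be well formed.*

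1. *If $v$ has an error, then it has a certificate as a factor.*
2. *Let $w$ be a certificate that occurs in $v$. If $w$ begins with a tile, then the cells of its first and last tile form a vertical error. Otherwise $v$ has a counter error.*

*Proof.* (1) For a counter error, choose an index at which the two numbers differ. Let $w$ run from the start of that block in the first cell through the digit of that block in the second cell. It has form (F3) for all $i$. Since $\varepsilon\in F_0$, it is a certificate.

For a vertical error, let $w$ run from the start of the first cell to the end of the second. Consider $u=\bar a\bar\sigma$. If bit $a$ of the common number is not $\sigma$, cut $w$ after the digit with index $a$ in the first cell. The prefix has form (F1) for all $i$, and the rest begins with $\#$. Otherwise cut $w$ after the block with index $a$ in the second cell. The prefix has form (F2) for all $i$, and the rest contains no tile. In both cases $uw\in R$.

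(2) For each $u\in U$ we have $w=\alpha\beta$ with $u\alpha\in F_1\cap\dots\cap F_n$ and $\beta\in F_0$. The first and last letter of $\alpha$ determine its form, and the form determines the positions of $a'$ and $a''$. So the $n$ conditions together say $a'=a$ in (F1) and (F2), and $a'=a''$ in (F3).

If $w$ does not begin with a tile, the form is (F3). It exhibits a counter error.

Suppose $w$ begins with a tile. Take any index $a$, and let $\sigma$ be bit $a$ of the number of that tile's cell. For $u=\bar a\bar\sigma$, form (F1) is impossible, so $\alpha$ has form (F2). Since $\#\#$ does not occur in $v$, the word $\beta$ contains no tile. Hence $t'$ is the last tile of $w$. Its cell lies in the next row, the two tiles violate $V$, and bit $a$ of its number is $\sigma$. As $a$ was arbitrary, the two cells have the same number. ∎

*Proof of Theorem 4.7.* By Lemma 4.8, the instance is positive exactly if every well-formed word has an error, that is, exactly if no tiling exists. The instance is computable in polynomial time, and its alphabets depend only on the tiling system. Since 2ExpSpace is closed under complement, the theorem follows. ∎

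The same construction shows that minimal queries can be very large.

**Theorem 4.9.** *For each $n\ge2$ there is a Boolean CRPQ $\gamma_n$ with $n+14$ atoms, of size polynomial in $n$ and over a fixed alphabet, with the following property. The least number of atoms in an equivalent CRPQ is $n+12$, and every equivalent CRPQ with $n+12$ atoms contains an NFA with at least $2^{2^n}-2$ states.*

*Proof.* Take tiles $\square$ and $\blacksquare$, of which only $\blacksquare$ is final. Let $H=\mathit{Til}^2$, $V=\{(\square,\square)\}$, $\omega=\varepsilon$ and $\tau=\square^n$. Let $\gamma_n$ be the resulting query. No tiling exists, so the least number of atoms is $n+12$ by Proposition 4.3 and Lemma 4.5.

Let $\delta\equiv\gamma_n$ have $n+12$ atoms. By Lemma 4.5, the language $Y$ of Proposition 4.6 belongs to a single atom. Consider its NFA.

For $0<j<W-1$, let $v_j$ encode two correctly numbered rows whose only $\blacksquare$ is in column $j$ of the second row. This word is well formed, and its only error is the vertical one in column $j$. By Proposition 4.6 it contains a certificate $w_j\in Y$. By Lemma 4.8, $w_j=\kappa_jz_j$, where $\kappa_j$ is cell $j$ of the first row and the last tile of $z_j$ belongs to cell $j$ of the second row. Fix an accepting run on each $w_j$.

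Suppose that for some $j\ne j'$, the runs reach the same state after $\kappa_j$ and after $\kappa_{j'}$. Then $\kappa_jz_{j'}\in Y$, so this word is a certificate by Proposition 4.6. It occurs in the word obtained from $v_{j'}$ by replacing $\kappa_{j'}$ with $\kappa_j$, which is still well formed. But the cells of its first and last tile have numbers $j$ and $j'$, contrary to Lemma 4.8. So these $W-2$ states are distinct. ∎

### 4.3. Upper bounds

For atoms, Fact 2.2 matches our lower bound. For variables, the difficulty is that any number of atoms may join the same two variables. We summarize all of them together.

**Theorem 4.10.** *The variable-minimization problem is in 2ExpSpace.*

In this section, the automata of a query share one transition structure and differ only in their initial and final states. A disjoint union puts any query in this form.

Let $\beta$ be a CRPQ with $\ell$ variables and state set $Q$. For a word $w$, let $\mu(w)\subseteq Q^2$ be its transition relation. A *$\beta$-profile* of $w$ is a sequence $(\mu(w_1),\dots,\mu(w_j))$, where $w=w_1\cdots w_j$, all $w_i$ are nonempty, and $0\le j\le\ell+1$. Only $\varepsilon$ has the empty profile. The *type* of $w$ is the set of its profiles.

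Let $\Pi_\beta$ be the set of all sequences of at most $\ell+1$ relations on $Q$. Then
$$|\Pi_\beta|\le(\ell+2)\,2^{(\ell+1)|Q|^2}.\tag{4.2}$$
The *profile automaton* of $\beta$ has state set $\Pi_\beta$ and starts in the empty sequence. On a letter $a$, it either composes the last entry with $\mu(a)$ or, if there is room, appends $\mu(a)$. The states it can reach on $w$ form the type of $w$.

**Lemma 4.11.** *Let $\xi$ be an expansion of a CRPQ $\alpha$ that satisfies $\beta$. Let $f$ assign nodes of a database $G$ to the variables of $\alpha$. Suppose that for each atom from $z$ to $z'$, every $\beta$-profile of its word in $\xi$ is a profile of the label of some path from $f(z)$ to $f(z')$. Then $G$ satisfies $\beta$ at the image of the output tuple of $\alpha$.*

*Proof.* If an atom has the word $\varepsilon$, the empty profile gives $f(z)=f(z')$. So $f$ is well defined on the variable nodes of $\xi$.

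Fix a match of $\beta$ in $\xi$. Cut each atom path at those inner nodes that are images of variables of $\beta$. The pieces define a profile. Choose a path in $G$ from $f(z)$ to $f(z')$ with this profile, and send the cut nodes to the corresponding nodes on it.

Every path of the match is a concatenation of pieces. Replacing each piece by its counterpart in $G$ preserves the transition relation, and gives a match in $G$. ∎

**Lemma 4.12.** *Containment $\alpha\subseteq\beta$ of CRPQs is decidable in space polynomial in $|\alpha|+|\beta|+|\Pi_\beta|$.*

*Proof.* We search nondeterministically for an expansion of $\alpha$ that fails $\beta$. For each atom, guess a word of its language letter by letter. Run the subset construction of the profile automaton on it, and keep only its type.

The types determine whether the expansion satisfies $\beta$. Choose one profile from each type, and replace each atom by a path whose edges carry the relations of that profile. An empty profile identifies the ends. Then look for an assignment of the variables of $\beta$ to the nodes of this graph that respects the output tuple. For each atom of $\beta$, some path between the assigned nodes must relate an initial state to a final state. This is a reachability test in the product with $Q$.

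If such a choice and assignment exist, they describe a match in the expansion. Conversely, a match yields them by cutting as in Lemma 4.11. All choices and assignments can be enumerated within the space bound. Fact 2.1 and Savitch's theorem complete the proof. ∎

*Proof of Theorem 4.10.* Let $\gamma$ and $k$ be the input. We may assume that $k$ is less than the number of variables of $\gamma$. Put $\Pi=\Pi_\gamma$, which has exponential size by (4.2). For $P\subseteq\Pi$, let $L_P$ be the set of words with a $\gamma$-profile in $P$. Call a CRPQ *normal* if all its languages have this form.

We claim that every CRPQ $\delta\equiv\gamma$ is equivalent to a normal CRPQ on the same variables.

For variables $z,z'$ of $\delta$, let $\mathcal S_{z,z'}$ be the family of all $S\subseteq\Pi$ such that each atom from $z$ to $z'$ has a word in its language whose type is included in $S$. This family is closed under supersets. Let $\delta'$ have the output tuple of $\delta$, and an atom $z\xrightarrow{L_P}z'$ for every $P$ that meets all members of $\mathcal S_{z,z'}$.

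A set $S$ belongs to $\mathcal S_{z,z'}$ exactly if it meets all these sets $P$. Indeed, if $S$ is not a member, then $\Pi\setminus S$ is one of them. Hence an assignment $f$ extends to a match of $\delta'$ exactly if, for all $z,z'$, the set of all profiles of labels of paths from $f(z)$ to $f(z')$ belongs to $\mathcal S_{z,z'}$.

Every match of $\delta$ meets this condition, so $\delta\subseteq\delta'$. Conversely, the condition provides an expansion of $\delta$ to which Lemma 4.11 applies with $\beta=\gamma$. So $\delta'\subseteq\gamma$, and the claim follows.

The algorithm enumerates all normal CRPQs $\delta'$ with at most $k$ variables and tests both containments with $\gamma$. Each candidate has at most $k^2\,2^{|\Pi|}$ atoms. Its atoms share the profile automaton of $\gamma$, which has $|\Pi|$ states. So $|\delta'|$ and, by (4.2), $|\Pi_{\delta'}|$ are at most doubly exponential. By Lemma 4.12, both tests run in doubly exponential space. ∎

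Combining Fact 2.2 with Theorems 4.7 and 4.10 gives the exact complexity.

**Corollary 4.13.** *The minimization problem and the variable-minimization problem for CRPQs are 2ExpSpace-complete. So is deciding whether a given CRPQ has the least possible number of variables.*

## 5. Conclusion

Minimizing a CRPQ takes exponentially more space than testing containment, whether one counts atoms or variables. The extra cost comes from disjunctions that a query hides in the length of a path. Merging the disjuncts can require a language whose automata are doubly exponential. Three questions remain.

Our reduction saves two atoms. Is it also 2ExpSpace-hard to decide whether one atom can be saved, that is, whether a given CRPQ is minimal in atoms?

In our lower bound for atoms, $k$ grows with the input. What is the complexity for fixed $k$? For variables, what is the least $k$ for which the problem is 2ExpSpace-hard?

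Finally, our count relies on edges being traversed forwards. Does the lower bound survive when the smaller query may also use inverse edges?

## Appendix A. Tilings and well-formed words

**A fixed tiling system.** The construction is standard; see [9]. By padding, some 2ExpSpace-complete language is decided by a deterministic one-tape machine that uses at most $2^{2^m}$ tape cells on inputs of length $m$. Put $n=m+2$. Write configurations as words of length $W$ with a border symbol at both ends, and let halting configurations repeat. Each symbol of the next configuration is a function of the symbol at that position and its two neighbours, and border symbols never change.

A tile is a triple of symbols. The relation $H$ says that adjacent triples overlap consistently. The relation $V$ says that the middle symbol of the later tile is the value of the function on the earlier tile. A tile is final if its middle symbol carries the accepting state.

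The initial configuration gives a row in $\tau\square^*\omega$. Here $\tau$ consists of the first $m+2$ triples, $\square$ is the blank triple, and $\omega$ consists of the two triples at the right border. The middle symbols of the rows of a tiling are successive configurations. So a tiling exists exactly if the machine accepts.

**The automaton for $E$.** We take a union of automata, one for each way of failing to be well formed.

Apart from the sequence of indices within a cell, the division into rows, cells and blocks is checked by a deterministic automaton of polynomial size. So are the conditions on tiles and on the numbers $0$ and $W-1$. The condition on next numbers says that the digits of each cell spell a word of
$$\langle1,0\rangle^+\;+\;\langle1,0\rangle^*\langle0,1\rangle\bigl(\langle0,0\rangle+\langle1,1\rangle\bigr)^* ,$$
which a fixed deterministic automaton checks. We complement each of these automata.

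The indices of a cell are wrong exactly if one of the following holds:

- The first index is not $0^n$.
- The last index is not $1^n$, or an earlier one is.
- For consecutive indices $a,a'$ and some $i$, we have $a'_i\neq a_i\oplus(a_1\wedge\dots\wedge a_{i-1})$.

An NFA with polynomially many states guesses the place of the violation, together with $i$ in the last case, and verifies it.
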